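\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\mor}[1]{\|#1\|_{M^{d/2}}}
\newcommand{\sli}{\mathfrak m}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The Morrey threshold without symmetry]{The Morrey threshold without radial symmetry\\ in the minimal Keller--Segel model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Radial solutions of the parabolic-elliptic Keller--Segel system in $\R^d$ are global if the critical Morrey norm of their data is below that of the Chandrasekhar solution. We show that without symmetry this fails for every $d\ge17$, and that the true threshold is, up to absolute constants, $1/\log d$ times the Chandrasekhar one.
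\end{abstract}

\maketitle

\section{Introduction and main results}

This paper is about the size of the smallest data that blow up in the Cauchy problem
\begin{align}
u_t-\Delta u+\nabla\cdot(u\nabla v)&=0, &&x\in\R^d,\ t>0,\label{equ}\\
\Delta v+u&=0, &&x\in\R^d,\ t>0,\label{eqv}\\
u(x,0)&=u_0(x)\ge0, &&x\in\R^d,\label{ini}
\end{align}
with $d\ge3$. The system describes cells attracted by a chemical which they produce, and also a cloud of self-gravitating Brownian particles.

In the plane the answer is the mass $8\pi$, with or without symmetry, see \cite{BDP}. For $d\ge3$ the scale invariant substitute for mass is the Morrey norm
$$
\mor{u}=\sup_{R>0,\ x\in\R^d}R^{2-d}\int_{\{|y-x|<R\}}|u(y)|\dd y .
$$
The natural substitute for $8\pi$ is $2\s_d$, where $\s_d$ is the area of the unit sphere in $\R^d$. This is the norm of the Chandrasekhar steady state
$$
u_C(x)=\frac{2(d-2)}{|x|^2}.
$$

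Biler, Karch and Pilarczyk \cite{BKP} asked for a critical quantity with explicit thresholds for global existence and for blowup, and gave an answer for \emph{radial} data. Bounded radial data with $\mor{u_0}<2\s_d$ lead to global solutions. Naito \cite{Na} showed that this constant is optimal in the radial class when $d\ge10$; see also \cite{NS}. In the other direction, Biler and Zienkiewicz \cite{BZ} proved that radial solutions blow up if $T\e^{T\Delta}u_0(0)>2$ for some $T>0$, and studied how the thresholds depend on $d$.

These results rest on a scalar equation for the radial distribution of mass. For general data, global existence is known when $\mor{u_0}$ is below an unspecified constant depending on $d$, see \cite{Lem}. Particular nonradial singularities have been constructed in \cite{HNS,CNNZ}. To our knowledge, it was not known whether $2\s_d$, or a fixed fraction of it, remains sufficient without symmetry.

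Let $\kappa_d$ be the supremum of those $\kappa$ for which \emph{every} bounded $u_0\ge0$ with $\mor{u_0}\le 2\s_d\,\kappa$ leads to a global solution. The radial analogue of $\kappa_d$ equals $1$ for all $d\ge10$. We prove the following.

\begin{itemize}
\item The main result is that, with an absolute constant $C$,
\begin{equation}\label{main}
\frac1{200\log d}\le\kappa_d\le\frac{C}{\log d}\qquad\text{for all }d\ge3 .
\end{equation}
The lower bound is Theorem \ref{global} and the upper bound is Theorem \ref{small}. The data that blow up are smooth and compactly supported, and have mass at most $C/\log d$ on each plane of a parallel family.

\item The Chandrasekhar constant already fails in moderate dimensions: $\kappa_d<1$ for every $d\ge17$ (Theorem \ref{seventeen}).

\item A blowup criterion of Fujita type holds without symmetry, with constants that stay bounded as $d\to\infty$ (Theorem \ref{crit}). In Corollary \ref{ball} it replaces the factor $2^{d/2}$ of the classical moment criterion by a constant.
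\end{itemize}

The logarithm has the following origin. Equation \eqref{equ} can be written as
\begin{equation}\label{nondiv}
u_t=\Delta u-\nabla v\cdot\nabla u+u^2 .
\end{equation}
For a thin layer around a flat subspace of codimension two, the last two terms cancel after integration across the layer. In high dimension a layer can be almost flat and still have a huge mean curvature. Diffusion then moves it so fast that it leaves its own potential behind, and the drift becomes negligible. What remains is the equation $f_t=\Delta f+f^2$ in two variables. It is critical in the sense of Fujita \cite{Fu,Ha}, so a mass $\eps$ grows to size one over a range $\e^{C/\eps}$ of time scales. The dimension provides a range polynomial in $d$.

The use of the radial Laplacian in high dimension as a first order derivative is a known device, see \cite[Sec.~6]{Pe} and \cite{Da}. Gaussian moments were applied to radial solutions of \eqref{equ}--\eqref{eqv} in \cite{BZ}, following \cite{Fu}.

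\medskip
\noindent{\bf Notation.}
We write $G_s(x)=(4\pi s)^{-d/2}\e^{-|x|^2/4s}$ and $E_d=\int_0^\infty G_s\dd s$. Equation \eqref{eqv} always means
$$
\nabla v=\nabla E_d*u=\int_0^\infty\nabla\e^{s\Delta}u\dd s .
$$
The unit ball of $\R^m$ has volume $\omega_m\le(2\pi\e/m)^{m/2}$, and $\s_d=2\pi\omega_{d-2}$. Unless stated otherwise, $C$ and $c$ denote positive absolute constants.

Besides the Morrey norm we use, for $u\ge0$,
$$
\ell(u)=\sup_{s>0}s\|\e^{s\Delta}u\|_\infty,\qquad
\sli(u)=\sup_{x\in\R^{d-2}}\int_{\R^2}u(x,y)\dd y .
$$
These quantities are ordered:
\begin{equation}\label{chain}
\ell(u)\le\frac{\mor{u}}{2\s_d}\le\frac{\sli(u)}{4\pi}.
\end{equation}
Indeed, $G_s$ is a positive superposition of indicators of balls. The function $u_C$ has mass $2\s_dR^{d-2}$ in $\{|x|<R\}$, and $s\e^{s\Delta}u_C(0)=1$. This gives the first inequality. The second follows by projecting a ball onto $\R^{d-2}$.

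\section{Global-in-time solutions}

We take data in $X=L^\infty\cap M^{d/2}$, with the equivalent norm
$$
\|g\|_X=\sup_{s\ge0}\,(1+s)\big\|\e^{s\Delta}|g|\big\|_\infty .
$$
We begin with a bound for the drift that does not involve the dimension.

\begin{lemma}\label{drift}
Let $g\ge0$ and $a,t>0$. If $\|\e^{s\Delta}g\|_\infty\le a/(t+s)$ for all $s>0$, then $\|\nabla E_d*g\|_\infty\le2a/\sqrt t$.
\end{lemma}

\begin{proof}
The positive and negative parts of a derivative of $G_s$ in a unit direction both have integral $(4\pi s)^{-1/2}$. Hence
\begin{equation}\label{grad}
\|\nabla\e^{s\Delta}g\|_\infty\le(4\pi s)^{-1/2}\|g\|_\infty .
\end{equation}
Writing $\nabla E_d*g=2\int_0^\infty\nabla\e^{s\Delta}\e^{s\Delta}g\dd s$, we obtain the bound
$$
\frac a{\sqrt\pi}\int_0^\infty\frac{{\rm d}s}{\sqrt s\,(t+s)}=\frac{\sqrt\pi\,a}{\sqrt t}.\qedhere
$$
\end{proof}

The local theory is standard, cf.\ \cite[Prop.~3.1]{BKP} and \cite{Wi}. By Lemma \ref{drift}, $\|\nabla E_d*g\|_\infty\le4\|g\|_X$, and convolution with an $L^1$ function is bounded on $X$. So the contraction argument applies to
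\begin{equation}\label{duh}
u(t)=\e^{t\Delta}u_0-\int_0^t\nabla\cdot\e^{(t-\tau)\Delta}(u\nabla v)(\tau)\dd\tau .
\end{equation}
It gives a unique solution in $L^\infty_{\rm loc}([0,T_{\max});X)$, and $\|u(t)\|_X\to\infty$ as $t\nearrow T_{\max}$ if $T_{\max}<\infty$. The integral in \eqref{duh} is continuous on $[0,T_{\max})$ with values in $X$. For $0\le u_0\not\equiv0$ the solution is positive and classical when $t>0$. If also $u_0\in L^1$, then the mass $M=\int u\dd x$ is conserved, and $T_{\max}<\infty$ means that $\|u(t)\|_\infty\to\infty$.

\begin{theorem}[Global existence]\label{global}
Let $d\ge3$ and $0\le u_0\in X$. If
$$
\ell(u_0)\le\frac1{200\log d},
$$
then the solution is global in time, and
$$
\|\e^{s\Delta}u(t)\|_\infty\le\frac{6\,\ell(u_0)}{t+s}\qquad\text{for all }t>0,\ s\ge0 .
$$
\end{theorem}

\begin{proof}
Let $u_0\not\equiv0$ and $a=6\ell(u_0)$, so that $a\le a\log d\le0.03$. The function
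$$
\Psi(t)=\sup_{s\ge0}\,(t+s)\|\e^{s\Delta}u(t)\|_\infty
$$
is continuous on $(0,T_{\max})$, and $\limsup_{t\to0}\Psi(t)\le a/6$. We show that $\Psi\le a$ on $(0,t]$ implies $\Psi(t)\le0.93\,a$. Then $\Psi<a$ on $(0,T_{\max})$, so the norm in $X$ stays bounded and the theorem follows.

By this assumption and Lemma \ref{drift},
\begin{equation}\label{apriori}
\|u(\tau)\|_\infty\le\frac a\tau,\qquad\|\nabla v(\tau)\|_\infty\le\frac{2a}{\sqrt\tau}\qquad\text{for }0<\tau\le t .
\end{equation}
Fix $s\ge0$, and put $T=t+s$ and $t_0=\min\{t,T/d\}$.

On $(0,t_0)$ we use the divergence form of the equation. For $r>0$,
$$
|\nabla G_r|=\frac{|x|}{2r}\Big(1+\frac1d\Big)^{d/2}\e^{-\frac{|x|^2}{4r(d+1)}}\,G_{r(1+1/d)}\le\Big(\frac{d+1}{2r}\Big)^{1/2}G_{r(1+1/d)} .
$$
For $r=T-\tau\ge(1-1/d)T$ the last square root is at most $\sqrt{d/T}$. Hence $|\nabla G_{T-\tau}|*u(\tau)\le\sqrt{d/T}\,a/T$, and \eqref{duh} gives
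\begin{equation}\label{early}
T\|\e^{(T-t_0)\Delta}u(t_0)\|_\infty\le\frac a6+a\sqrt{\frac dT}\int_0^{T/d}\frac{2a}{\sqrt\tau}\dd\tau=\frac a6+4a^2\le0.29\,a .
\end{equation}
If $t_0=t$, this is the required estimate.

Otherwise $t_0=T/d$, and on $(t_0,t)$ we use \eqref{nondiv}. Let $p=1+1/\log d\in(1,2)$. By Young's inequality and \eqref{apriori},
$$
(\partial_\tau-\Delta)u^p\le\Big(pu+\frac{p|\nabla v|^2}{4(p-1)}\Big)u^p\le\frac\gamma\tau\,u^p,\qquad\gamma=p(a+a^2\log d).
$$
Since $t/t_0\le d$, the maximum principle gives $u^p(t)\le d^\gamma\e^{(t-t_0)\Delta}u^p(t_0)$. By Jensen's inequality, \eqref{apriori} and \eqref{early},
$$
\big(\e^{s\Delta}u(t)\big)^p\le d^\gamma\|u(t_0)\|_\infty^{p-1}\,\e^{(T-t_0)\Delta}u(t_0)\le0.29\,d^{\gamma+p-1}\Big(\frac aT\Big)^p .
$$
Now $(\gamma+p-1)\log d\le1.07$ and $0.29\,\e^{1.07}<0.85$. As $p<2$, we conclude that $T\|\e^{s\Delta}u(t)\|_\infty\le0.93\,a$.
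\end{proof}

\section{A blowup criterion without symmetry}

The classical criterion for general data comes from the second moment, see \cite{B} and the variants in \cite{CCE,CS}. For mass placed at distance about $R$ from a point, the condition of \cite{B} reads $M>2^{d/2}d\,\s_dR^{d-2}$, cf.\ \cite[Sec.~2]{BZ}. We cannot afford this exponential loss.

The Gaussian moment of \cite{BZ} has no such loss, but for nonradial solutions its derivative contains terms of the wrong sign. These terms become harmless when the moment is integrated twice in the variance of the Gaussian.

\begin{theorem}[Blowup of nonradial solutions]\label{crit}
Let $d\ge5$ and $0\le u_0\in L^1\cap L^\infty$, and let $L>0$ satisfy
\begin{equation}\label{massL}
M\le4\pi(4\pi L)^{d/2-1}.
\end{equation}
If, for some $T>0$ and $x_0\in\R^d$,
\begin{equation}\label{cond}
\int_T^\infty(\tau-T)\,\e^{\tau\Delta}u_0(x_0)\dd\tau>\frac{L^2}{2T}+\frac{2L}{d-4},
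\end{equation}
then $T_{\max}<T$.
\end{theorem}

\begin{proof}
Let $x_0=0$ and suppose that $T_{\max}\ge T$. For $t<T\le\tau$ put $s=\tau-t$ and
$$
W(\tau,t)=\int G_su(t)\dd x,\qquad H(s)=\int G_s|\nabla v(t)|^2\dd x .
$$
We use the classical identity
$$
u\nabla v=-\nabla\cdot(\nabla v\otimes\nabla v)+\tfrac12\nabla|\nabla v|^2 .
$$
Since $D^2G_s=\big(\frac{x\otimes x}{4s^2}-\frac{\rm Id}{2s}\big)G_s$ and $\Delta G_s=\partial_sG_s$, it gives
$$
\partial_tW=\int u\nabla v\cdot\nabla G_s\dd x=\int\Big(\frac{x\cdot\nabla v}{2s}\Big)^2G_s\dd x-\frac{H(s)}{2s}-\frac{H'(s)}2 .
$$
Moreover,
$$
\int\frac{x\cdot\nabla v}{2s}\,G_s\dd x=-\int\nabla v\cdot\nabla G_s\dd x=-W .
$$
By Jensen's inequality, therefore,
\begin{equation}\label{Wt}
\partial_tW\ge W^2-\frac{H(s)}{2s}-\frac{H'(s)}2 .
\end{equation}

Define
$$
Z(t)=\int_T^\infty(\tau-T)W(\tau,t)\dd\tau .
$$
Since $u,\ u\nabla v\in L^1$ and $\nabla v\in L^2$, the quantities $W$, $\partial_tW$, $H$ and $sH'$ are $O(s^{-d/2})$ as $s\to\infty$, locally uniformly in $t$. As $d\ge5$, we may differentiate under the integral sign. With $s_0=T-t$, an integration by parts yields
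$$
-\int_{s_0}^\infty(s-s_0)\Big(\frac{H}{2s}+\frac{H'}2\Big)\dd s=\int_{s_0}^\infty\frac{s_0}{2s}\,H\dd s\ge0 .
$$
Thus \eqref{Wt} implies
\begin{equation}\label{Zt}
Z'(t)\ge\int_T^\infty(\tau-T)W^2(\tau,t)\dd\tau .
\end{equation}

By conservation of mass and \eqref{massL}, $W\le L^{d/2-1}(\tau-T)^{-d/2}$. So the range $\tau>T+L$ contributes at most $2L/(d-4)$ to $Z$. Put $Y=Z-2L/(d-4)$. It is nondecreasing, and $Y(0)>L^2/(2T)$ by \eqref{cond}. The Cauchy inequality on $(T,T+L)$ and \eqref{Zt} give $Y^2\le\frac12L^2\,Y'$. Hence $1/Y(0)\ge2t/L^2$ for all $t<T$, a contradiction.
\end{proof}

\begin{corollary}\label{ball}
Let $d\ge7$, and let $0\le u_0\in L^1\cap L^\infty$ have total mass $\mathcal M\s_dR^{d-2}>0$. If some ball of radius $R$ contains mass at least
$$
15\,d\,\mathcal M^{4/(d-2)}\,\s_dR^{d-2},
$$
then the solution blows up before $T=R^2/(4(d-4))$.
\end{corollary}

\begin{proof}
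The assumption forces $\mathcal M>1$. For $|x|\le R$,
$$
\int_T^\infty(\tau-T)G_\tau(x)\dd\tau\ge\int_0^\infty(\tau-T)G_\tau(R)\dd\tau=\frac{R^{2-d}}{(d-2)\s_d}\Big(\frac{R^2}{2(d-4)}-T\Big).
$$
So, with $x_0$ the center of the ball, the left side of \eqref{cond} exceeds $15\,T\mathcal M^{4/(d-2)}d/(d-2)$. The bound for $\omega_{d-2}$ shows that \eqref{massL} holds with $L=2\e T\mathcal M^{2/(d-2)}$. The right side of \eqref{cond} is then at most $\big(2\e^2+\frac{4\e}{d-4}\big)T\mathcal M^{4/(d-2)}$, which is smaller.
\end{proof}

\begin{remark}
If all the mass lies in the ball, the condition is $M\ge(15+o(1))\,d\,\s_dR^{d-2}$ as $d\to\infty$. A total mass $\Theta^d$ times larger than the mass in the ball costs only a factor of about $\Theta^4$.
\end{remark}

\section{Blowup of small data in high dimensions}

We now show that the logarithm in Theorem \ref{global} is necessary, even for the largest of the three quantities in \eqref{chain}.

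\begin{theorem}[Small data that blow up]\label{small}
There is an absolute constant $C$ with the following property. For each $d\ge3$ there exists $0\le u_0\in C_c^\infty(\R^d)$ with
$$
\sup_{x\in\R^{d-2}}\int_{\R^2}u_0(x,y)\dd y\le\frac{C}{\log d}
$$
whose solution blows up in a finite time.
\end{theorem}

Smooth compactly supported data that blow up exist in each dimension, by \cite{B}. So it suffices to treat large $d$, and we assume throughout this section that $d$ exceeds a suitable absolute constant. We put
\begin{equation}\label{param}
m=d-2,\qquad\delta=m^{-1/20},\qquad\eps=\frac{25000}{\log(1/\delta)} .
\end{equation}
Thus $\delta\le\eps\le C/\log d$ and $\e^{500/\eps}=\delta^{-0.02}$.

We first prepare a solution of the critical Fujita equation on $\T^2=\R^2/\mathbb Z^2$. Fix $\varphi=\zeta^{10}$, where $0\le\zeta\in C_c^\infty(\{|z|<1\})$ and $\int\varphi=1$. Let $f$ solve
$$
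f_t=\Delta f+f^2\quad\text{on }\T^2,\qquad f(z,0)=f_0(z)=\frac\eps\delta\,\varphi\Big(\frac z{\sqrt\delta}\Big)\quad\text{on }[-\tfrac12,\tfrac12]^2 .
$$
Write
$$
\mu(t)=\int_{\T^2}f\dd z,\qquad\bar f(z_2,t)=\int_0^1f\dd z_1 .
$$
The time scale $\e^{C/\eps}$ in the next lemma is the known lifespan at the critical exponent, cf.\ \cite{LN}.

\begin{lemma}\label{fujita}
There is $t_1\le\delta^{0.98}$ such that $f$ is smooth on $[0,t_1]$ and $\mu(t_1)=1/40$. On this interval $\mu\le1/40$, and
\begin{gather}
\|f(t)\|_\infty\le\frac1{2(t+\delta)},\qquad\exp\Big(2\int_0^{t_1}\|f\|_\infty\dd t\Big)\le\delta^{-0.02},\label{f1}\\
|\nabla f|\le C\delta^{-0.62}(f+\eps),\qquad\|f(t)\|_{C^2}\le C\delta^{-3},\qquad\bar f\le C\delta^{-0.51}.\label{f2}
\end{gather}
\end{lemma}

\begin{proof}
On the torus we have
\begin{equation}\label{torus}
\|\e^{s\Delta}g\|_\infty\le\big(1+(4\pi s)^{-1/2}\big)^2\|g\|_1\le\big(2+s^{-1}\big)\|g\|_1 .
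\end{equation}
Let $t_1$ be the supremum of the times $t\le1$ such that $f$ exists and $\mu<1/40$ on $[0,t]$.

Suppose that $(t+\delta)\|f(t)\|_\infty$ first reaches $1/2$ at some $t<t_1$. If $t\le\delta$, then $\|f(t)\|_\infty\le\sqrt2\,\|f_0\|_\infty\le C\eps/\delta$. If $t>\delta$, then $f(t)\le\sqrt2\,\e^{t\Delta/2}f(t/2)\le\sqrt2/(10t)$ by \eqref{torus}. In both cases $(t+\delta)\|f(t)\|_\infty<1/2$, a contradiction. This proves the first bound in \eqref{f1}, and $f$ extends to $t_1$.

Next, let $q(z)=\pi^{-2}(\sin^2\pi z_1+\sin^2\pi z_2)$. Then $\Delta q\le4$, and $4|z|^2/\pi^2\le q\le|z|^2$ on $[-\frac12,\frac12]^2$. The moment $Q=\int qf\dd z$ satisfies
$$
Q'\le4\mu+\frac{Q}{2(t+\delta)},\qquad Q(0)\le\delta\mu(0).
$$
Since $\mu$ increases, $Q\le8(t+\delta)\mu$. So half of the mass lies in the set $\{q\le16(t+\delta)\}$, whose area is at most $4\pi^3(t+\delta)$. Consequently
$$
\mu'=\int f^2\dd z\ge\frac{\mu^2}{16\pi^3(t+\delta)}\ge\frac{\mu^2}{500(t+\delta)} .
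$$
As $\mu(0)=\eps$, integration gives $t_1+\delta\le\delta\e^{500/\eps}=\delta^{0.98}<1$. Hence $\mu(t_1)=1/40$, and the second bound in \eqref{f1} follows from the first.

We turn to \eqref{f2}. Since $|\nabla\varphi|\le C\varphi^{9/10}$,
$$
|\nabla f_0|\le C\delta^{-0.6}\eps^{1/10}f_0^{9/10}\le C\delta^{-0.6}(f_0+\eps).
$$
Each first derivative of $f$ solves $g_t=\Delta g+2fg$, so by \eqref{f1} it satisfies $|g(t)|\le\delta^{-0.02}\e^{t\Delta}|g(0)|$. Together with $\e^{t\Delta}f_0\le f$, this gives the first bound in \eqref{f2}. It also gives $|\nabla f|\le C\delta^{-1.52}$.

Second derivatives solve the same equation with a source bounded by $2|\nabla f|^2$. Therefore $|D^2f|\le C\delta^{-0.02}(\delta^{-2}+t_1\delta^{-3.04})\le C\delta^{-3}$. Finally, $f\le\delta^{-0.01}\e^{t\Delta}f_0$ and $\int_0^1f_0\dd z_1\le C\delta^{-1/2}$ give the bound for $\bar f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
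{\it Step 1. The initial datum.}
Points of $\R^d$ are written $(x,y)\in\R^m\times\R^2$. Put $\nu=m^{-3/4}$ and $R_1=m^{5/8}$, so that
\begin{equation}\label{scales}
\nu=\delta^{15},\qquad\nu^2R_1^2=\delta^5,\qquad mR_1^{-2}=\delta^5,\qquad m\nu=\delta^{-5}.
\end{equation}
For a function $g$ on $\T^2$, possibly depending on $t$, define
$$
g^\sharp(x,y,t)=g\big(y_1+\nu(|x|^2+2mt),\,y_2\big).
$$
Writing $\partial_1$ for $\partial/\partial z_1$, we have
\begin{equation}\label{lap}
\Delta g^\sharp=(\Delta g)^\sharp+2m\nu(\partial_1g)^\sharp+4\nu^2|x|^2(\partial_1^2g)^\sharp .
\end{equation}
The large middle term also appears in $\partial_tg^\sharp$. Hence $F=f^\sharp$ satisfies
\begin{equation}\label{F}
F_t-\Delta F=F^2-4\nu^2|x|^2(\partial_1^2f)^\sharp .
\end{equation}

Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Fix also the absolute constants $N=2000$, $T=N^2$ and $L=22T$. Set
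$$
\chi_1=\chi\Big(\frac{|x|^2}{R_1^2}\Big),\qquad\chi_0=\chi\Big(\frac{|x|^2}{8mT}\Big)\chi\Big(\frac{|y|^2}{2T}\Big).
$$
Then $|\nabla\chi_1|\le C/R_1$, $|\Delta\chi_1|\le C\delta^5$ and $|\nabla\chi_0|+|\Delta\chi_0|\le C$. The support of $\chi_0$ lies in $\{|x|<R_1\}$. The approximate solution and the datum are
$$
V=\chi_1F+\eps,\qquad u_0=\chi_0V(\cdot,0).
$$

For each $x$, the function $u_0(x,\cdot)$ is supported in $[-2N,2N]^2$, a union of $16T$ unit squares. Therefore
$$
\sli(u_0)\le32T\eps\le\frac C{\log d},\qquad M\le32T\eps\,\omega_m(16mT)^{m/2}\le4\pi(4\pi L)^{m/2}.
$$
In particular, \eqref{massL} holds. It remains to show that $u$ blows up.

\smallskip
{\it Step 2. The drift is small.}
We claim that at any time $t\le t_1$,
\begin{equation}\label{claim}
u(t)\le2V(t)\quad\Longrightarrow\quad\|\nabla v(t)\|_\infty\le C\delta^{-0.26}.
\end{equation}
The point is that the exponent is smaller than $1/2$. In this step $t$ is fixed.

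First,
\begin{equation}\label{besov}
\|\e^{s\Delta}u\|_\infty\le C/s\qquad\text{for all }s>0 .
\end{equation}
For $s\le L$ this follows from $u\le2F+2\eps$, by applying \eqref{torus} in the variable $y$. For $s\ge L$ it follows from \eqref{massL}.

Next, let $S=\delta^{3/2}$ and $P=S^{-1}\int_0^S\e^{s\Delta}\dd s$. We show that $P$ averages $F$ in the direction $z_1$. Put
$$
h(z)=\int_0^{z_1}\big(f(r,z_2)-\bar f(z_2)\big)\dd r .
$$
This is a function on $\T^2$ with $\|h\|_{C^2}\le C\delta^{-3}$. By \eqref{lap} and \eqref{scales},
$$
\big|\Delta(\chi_1h^\sharp)-2m\nu\chi_1(F-\bar f)\big|\le C\delta^{-3}.
$$
We apply $P$, and use $P\Delta=S^{-1}(\e^{S\Delta}-1)$. This gives
$$
P(\chi_1F)\le\sup\bar f+\frac{C\delta^{-3}}{m\nu S}\le C\delta^{-0.51}.
$$
Hence $\|Pu\|_\infty\le C\delta^{-0.51}$. Together with \eqref{besov}, this yields $\|\e^{s\Delta}Pu\|_\infty\le C/(\delta^{0.51}+s)$. By Lemma \ref{drift}, $\|\nabla E_d*Pu\|_\infty\le C\delta^{-0.26}$.

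Finally,
$$
\nabla v=\nabla E_d*Pu+\int_0^S\Big(1-\frac sS\Big)\nabla\e^{s\Delta}u\dd s .
$$
By \eqref{grad} and \eqref{f1}, the last integral is bounded by $C\sqrt S\,\|u\|_\infty\le C\delta^{-1/4}$. This proves \eqref{claim}.

\smallskip
{\it Step 3. The solution follows $V$.}
Suppose that $u$ exists and $u\le2V$ on $[0,t_*]$, where $t_*\le t_1$. By \eqref{f2}, \eqref{scales} and $V\ge\eps\ge\delta$,
\begin{equation}\label{gradV}
|\nabla V|\le C\delta^{-0.62}\,V .
\end{equation}
By \eqref{F}, the residual $\mathcal R=V_t-\Delta V+\nabla v\cdot\nabla V-V^2$ equals
\begin{align*}
\mathcal R={}&\chi_1(1-\chi_1)F^2-\eps(2\chi_1F+\eps)+\nabla v\cdot\nabla V\\
&-4\nu^2|x|^2\chi_1(\partial_1^2f)^\sharp-4\nu(x\cdot\nabla\chi_1)(\partial_1f)^\sharp-F\Delta\chi_1 .
\end{align*}
The terms in the second line are bounded by $C\delta^2\le CV$, in view of \eqref{f2} and \eqref{scales}. Using \eqref{claim} and \eqref{gradV} for the drift term, we get
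\begin{equation}\label{res}
\big|\mathcal R-\chi_1(1-\chi_1)F^2\big|\le C\delta^{-0.88}\,V .
\end{equation}

The function $w=1-u/V$ satisfies $|w|\le1$ and $w(\cdot,0)=1-\chi_0$. By \eqref{nondiv}, it solves the linear equation
$$
\mathcal Lw\equiv w_t-\Delta w+B\cdot\nabla w-uw=\frac uV\,\frac{\mathcal R}V,\qquad B=\nabla v-2\frac{\nabla V}V .
$$
Here $|B|\le C\delta^{-0.62}$. Let $A=\delta^{-0.9}$. By \eqref{res}, $\mathcal Lw\ge-A/2$ everywhere, and $\mathcal Lw\le A/2$ for $|x|\le R_1$. Also $|\Delta\chi_0|+|B||\nabla\chi_0|\le A/2$. With $\beta(t)=\exp\int_0^t\|u\|_\infty\dd\tau$, we therefore have
$$
\mathcal L(-At\beta)\le-A,\qquad\mathcal L\big(\beta(1-\chi_0+At)\big)\ge A/2 .
$$
The second barrier is at least $1$ on $\{|x|=R_1\}$. The maximum principle for bounded solutions, in $\R^d$ and in $\{|x|<R_1\}$ respectively, gives
$$
w\ge-At\beta\quad\text{in }\R^d,\qquad w\le At\beta\quad\text{on }\{\chi_0=1\}.
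$$
By \eqref{f1}, $\beta\le3\delta^{-0.02}$. So $At\beta\le3\delta^{0.06}\le1/2$, and
\begin{equation}\label{follow}
u\le\tfrac32V\quad\text{in }\R^d,\qquad u\ge\tfrac12V\quad\text{on }\{\chi_0=1\}.
\end{equation}
The ratio $u/V$ is continuous in $t$ in the supremum norm, and it is at most $1$ at $t=0$. Hence $u$ exists on $[0,t_1]$, and \eqref{follow} holds on this whole interval.

\smallskip
{\it Step 4. Blowup.}
By \eqref{follow}, $u(t_1)\ge F/2$ for $|x|^2\le8mT$ and $y\in[-N,N]^2$. For each $x$, the integral of $F(x,\cdot,t_1)$ over this square is $4T\mu(t_1)=T/10$.

Let $T\le\tau\le2T$. The heat kernel of $\R^m$ has second moment $2m\tau$, so at least half of its mass lies in $\{|x|^2\le8mT\}$. The heat kernel of $\R^2$ is at least $\e^{-1/2}/(8\pi T)$ on the square. Therefore
$$
\e^{\tau\Delta}u(t_1)(0)\ge\frac12\cdot\frac12\cdot\frac{\e^{-1/2}}{8\pi T}\cdot\frac T{10}\ge\frac1{2000}.
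$$
For the datum $u(t_1)$, the left side of \eqref{cond} is thus at least $T^2/4000=1000\,T$. The right side is at most $286\,T$. By Theorem \ref{crit}, $T_{\max}<t_1+T$.
\end{proof}

\begin{remark}
For data independent of $x$, the critical value of $\sli(u_0)$ is $8\pi$. In the example above, the mass on the planes with $|x|^2\le8mT$ grows by a factor of order $\log d$. This is consistent with conservation of mass, because these planes initially carry an exponentially small fraction of $M$.
\end{remark}

\section{Blowup below the Chandrasekhar solution for $d\ge17$}

Theorem \ref{small} gives $\kappa_d<1$ only for very large $d$. In moderate dimensions we use a different effect. A rapid oscillation of frequency $\omega$, added to the Chandrasekhar solution of $\R^{10}$, draws mass inward at the order $\omega^{-4}$. With seven more variables, the balls of $\R^d$ detect it only at the order $o(\omega^{-4})$.

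\begin{theorem}[Failure of the radial threshold]\label{seventeen}
For each $d\ge17$ there is a bounded $u_0\ge0$ with $\mor{u_0}<2\s_d$ whose solution blows up in $L^\infty$ in a finite time.
\end{theorem}

Let $U$ be a radial solution in $\R^{10}$ with datum $0\le U_0\in L^1\cap L^\infty$. Its deviation from $U_C=16/|x|^2$ is measured by
$$
p(r,t)=\frac1{\s_{10}r^8}\int_{\{|x|<r\}}U(x,t)\dd x-2 .
$$
Put
$$
\Gamma_s(r)=\frac1{2s}\,\e^{-r^2/4s},\qquad I(t)=\int_0^\infty p(r,t)\,r^5\,\Gamma_{1-t}(r)\dd r .
$$
The next lemma is a quantitative form of the sharpness of $U_C$ proved in \cite{Na}. Its proof combines the moment method of \cite{BZ} with the usual reduction of the critical Hardy operator to the planar Laplacian, cf.\ \cite{BV}.

\begin{lemma}\label{ten}
If $U$ exists on $[0,1)$, then $I\le0$ on this interval, and
\begin{equation}\label{gain}
I'(t)\ge6\int_0^\infty p^2r^3\,\Gamma_{1-t}\dd r .
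\end{equation}
\end{lemma}

\begin{proof}
The radial distribution function $M(r,t)=\s_{10}r^8(p+2)$ solves $M_t=M_{rr}-9M_r/r+MM_r/(\s_{10}r^9)$. This is equivalent to
\begin{equation}\label{p}
p_t=p_{rr}+\frac9rp_r+\frac{16}{r^2}p+\frac{pp_r}r+\frac{8p^2}{r^2}.
\end{equation}
For $q=r^4p$ it becomes
$$
q_t=q_{rr}+\frac1rq_r+\frac1{2r^{13}}\big(r^{16}p^2\big)_r .
$$
Now $I=\int q\,\Gamma_{1-t}\,r\dd r$, and $\Gamma_s$ solves the radial heat equation in the plane. Integrating by parts, with $s=1-t$, we find
$$
I'=\int_0^\infty p^2r^3\Big(6+\frac{r^2}{4s}\Big)\Gamma_s\dd r ,
$$
which gives \eqref{gain}. Since $\int_0^\infty r^7\Gamma_s\dd r=384s^3$, the Cauchy inequality yields $I'\ge I^2/(64(1-t)^3)$. The factor $(1-t)^{-3}$ is not integrable at $t=1$. So a positive value of $I$ would make $I$ infinite before that time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{seventeen}]
In this proof the constants may depend on $d$, but not on $\omega$ or $\eta$. Write $\R^d=\R^{10}\times\R^j$ with $j\ge7$. If $U$ is a solution in $\R^{10}$, then $u(x,z,t)=U(x,t)$ is the solution in $\R^d$ with the datum $u_0(x,z)=U_0(x)$.

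The mass of $u_0$ in a ball of radius $R$ centered at $(a,z_0)$, divided by $R^{d-2}$, is $\int U_0K_{a,R}\dd x$, where
$$
K_{a,R}(x)=\omega_jR^{2-d}\big(R^2-|x-a|^2\big)_+^{j/2}.
$$
By scaling, $\int U_CK_{a,R}\dd x=k(|a|/R)$ for some function $k$. It is strictly decreasing, because $\Delta U_C<0$ in $\R^{10}$. Moreover $k(0)=2\s_d$. Indeed, the extension of $U_C$ to $\R^d$ is homogeneous of degree $-2$, so the argument for \eqref{chain} gives $k(0)/(2\s_d)=s\e^{s\Delta}U_C(0)=1$.

Fix $\theta\in(0,1/2]$ with $(1+\theta)k(1/2)<2\s_d$, and a nonzero $\psi\in C_c^\infty(1,2)$ with $0\le\psi\le1$. For large $\omega$ and $0<\eta\le\omega^{-4}$, take the nonnegative datum
$$
U_0(x)=\frac{16}{r^2}\Big[(1-\eta)\mathbf 1_{[\eta,1/\eta]}(r)+\theta\psi(r)\cos\omega r\Big],\qquad r=|x| .
$$

\smallskip
{\it Step 1. Blowup.}
Suppose that $U$ exists on $[0,1)$. We have $p(r,0)=p_1+p_2$, where
$$
p_2(r)=\frac{16\theta}{r^8}\int_0^r\rho^7\psi(\rho)\cos\omega\rho\dd\rho .
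$$
The remaining part satisfies $|p_1|\le2\eta+2(\eta/r)^8$ on $[\eta,1/\eta]$, and $|p_1|\le2$ elsewhere. So $p_1$ contributes $O(\eta)$ to $I(0)$. By Fubini's theorem, $p_2$ contributes the integral of $\cos\omega\rho$ against a fixed function in $C_c^\infty(1,2)$. Hence
\begin{equation}\label{I0}
I(0)\ge-C\eta-C\omega^{-5}.
\end{equation}

We next bound from below
$$
J=\int_0^{\omega^{-2}}\!\!\int_1^2p^2\dd r\dd t .
$$
On $(1,2)$ we have $p(r,0)=16\theta\psi(r)(\omega r)^{-1}\sin\omega r+O(\omega^{-2})$. Test \eqref{p} with $\phi=\psi(r)(1-\omega^2t)\sin\omega r$ on $0<t<\omega^{-2}$, and move all derivatives onto $\phi$. For large $\omega$ this gives
$$
\frac c\omega\le\int_1^2p(r,0)\phi(r,0)\dd r\le C\omega^2\int_0^{\omega^{-2}}\!\!\int_1^2|p|\dd r\dd t+C\omega J\le C\omega\big(\sqrt J+J\big).
$$
Thus $J\ge c\omega^{-4}$. By \eqref{gain} and \eqref{I0},
$$
I(\omega^{-2})\ge c\omega^{-4}-C\eta-C\omega^{-5}.
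$$
Choose $\eta=\eta_0\omega^{-4}$ with a small fixed $\eta_0>0$. Then $I(\omega^{-2})>0$ for all large $\omega$, which contradicts Lemma \ref{ten}. So $U$ blows up in $L^\infty$ before $t=1$, and so does $u$.

\smallskip
{\it Step 2. The Morrey norm.}
If $|a|\ge R/2$, then $U_0\le(1+\theta)U_C$ gives
$$
\int U_0K_{a,R}\dd x\le(1+\theta)k(1/2)<2\s_d .
$$
If $|a|\le R/2$, then
\begin{equation}\label{osc}
\int U_0K_{a,R}\dd x\le2\s_d(1-\eta)+16\theta\int_{\mathbb S^9}\int_1^2r^7\psi(r)K_{a,R}(r\xi)\cos\omega r\dd r\dd\xi .
\end{equation}
The last integral vanishes unless $R\ge2/3$. Along each ray,
$$
K_{a,R}(r\xi)=\omega_jR^{2-d}(r_+-r)_+^{j/2}(r-r_-)^{j/2},\qquad\tfrac12R\le\pm r_\pm\le\tfrac32R .
$$

These functions of $r$ form a relatively compact subset of $W^{4,1}(1,2)$. Indeed, for $R\ge5$ they are bounded in $C^5[1,2]$. For $2/3\le R\le5$ they depend continuously, in $W^{4,1}$, on the parameters $(R,r_+,r_-)$, which range over a compact set. Here we use $j/2>3$.

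We integrate by parts four times in \eqref{osc}, and apply the Riemann--Lebesgue lemma, which is uniform on compact subsets of $L^1$. The last integral in \eqref{osc} is then $o(\omega^{-4})$, uniformly in $a$ and $R$. Since $\eta=\eta_0\omega^{-4}$, the right side of \eqref{osc} is at most $2\s_d(1-\eta/2)$ for large $\omega$. Hence $\mor{u_0}<2\s_d$.
\end{proof}

\begin{remark}
The data of Theorem \ref{seventeen} belong to the class $M^{d/2}\cap L^\infty$ covered by \cite{BKP}, but they have infinite mass. Those of Theorem \ref{small} have compact support. We do not decide whether $\kappa_d<1$ for $3\le d\le16$. Nor do we prove that a large Morrey norm alone forces blowup of nonradial solutions, since Corollary \ref{ball} also involves the total mass.
\end{remark}

Combining \eqref{chain} with Theorems \ref{global} and \ref{small}, we obtain the following statement, which contains \eqref{main}.

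\begin{corollary}[The threshold without symmetry]
There is an absolute constant $C$ with the following property. Let $d\ge3$, and let $\mathcal N(u_0)$ be any one of the quantities
$$
\sup_{t>0}t\|\e^{t\Delta}u_0\|_\infty,\qquad\frac{\mor{u_0}}{\mor{u_C}},\qquad\frac1{4\pi}\sup_{x\in\R^{d-2}}\int_{\R^2}u_0(x,y)\dd y .
$$
\begin{itemize}
\item[(i)] Every $0\le u_0\in X$ with $\mathcal N(u_0)\le1/(200\log d)$ leads to a global solution of \eqref{equ}--\eqref{ini}.
\item[(ii)] Some $0\le u_0\in C_c^\infty(\R^d)$ with $\mathcal N(u_0)\le C/\log d$ leads to blowup in a finite time.
\end{itemize}
\end{corollary}

\begin{thebibliography}{99}

\bibitem{B} P. Biler, Existence and nonexistence of solutions for a model of gravitational interaction of particles III, Colloq. Math. 68 (1995), 229--239.

\bibitem{BKP} P. Biler, G. Karch, D. Pilarczyk, Global radial solutions in classical Keller--Segel model of chemotaxis, J. Differential Equations 267 (2019), 6352--6369; arXiv:1807.02628.

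\bibitem{BZ} P. Biler, J. Zienkiewicz, Blowing up radial solutions in the minimal Keller--Segel model of chemotaxis, J. Evol. Equ. 19 (2019), 71--90; arXiv:1807.02633.

\bibitem{BDP} A. Blanchet, J. Dolbeault, B. Perthame, Two-dimensional Keller--Segel model: optimal critical mass and qualitative properties of the solutions, Electron. J. Differential Equations 2006, no.~44.

\bibitem{BV} H. Brezis, J. L. V\'azquez, Blow-up solutions of some nonlinear elliptic problems, Rev. Mat. Univ. Complut. Madrid 10 (1997), 443--469.

\bibitem{CCE} V. Calvez, L. Corrias, M. A. Ebde, Blow-up, concentration phenomenon and global existence for the Keller--Segel model in high dimension, Comm. Partial Differential Equations 37 (2012), 561--584.

\bibitem{CNNZ} T. T. Cao, V. T. Nguyen, N. Nouaili, H. Zaag, Nonradial blowup for the 3D Keller--Segel system, arXiv:2612.48098.

\bibitem{CS} L. Chen, H. Siedentop, Blow-up of solutions to the Patlak--Keller--Segel equation in dimension $\nu\ge2$, arXiv:1701.04631.

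\bibitem{Da} B. Davey, Parabolic theory as a high-dimensional limit of elliptic theory, Arch. Ration. Mech. Anal. 228 (2018), 159--196.

\bibitem{Fu} H. Fujita, On the blowing up of solutions of the Cauchy problem for $u_t=\Delta u+u^{1+\alpha}$, J. Fac. Sci. Univ. Tokyo Sect. I 13 (1966), 109--124.

\bibitem{Ha} K. Hayakawa, On nonexistence of global solutions of some semilinear parabolic differential equations, Proc. Japan Acad. 49 (1973), 503--505.

\bibitem{HNS} T. Y. Hou, V. T. Nguyen, P. Song, Axisymmetric type II blowup solutions to the three dimensional Keller--Segel system, arXiv:2502.19775.

\bibitem{LN} T.-Y. Lee, W.-M. Ni, Global existence, large time behavior and life span of solutions of a semilinear parabolic Cauchy problem, Trans. Amer. Math. Soc. 333 (1992), 365--378.

\bibitem{Lem} P. G. Lemari\'e-Rieusset, Small data in an optimal Banach space for the parabolic-parabolic and parabolic-elliptic Keller--Segel equations in the whole space, Adv. Differential Equations 18 (2013), 1189--1208.

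\bibitem{Na} Y. Naito, Blow-up criteria for the classical Keller--Segel model of chemotaxis in higher dimensions, J. Differential Equations 297 (2021), 144--174.

\bibitem{NS} Y. Naito, T. Senba, Infinite time blow-up of solutions to the classical Keller--Segel model of chemotaxis in higher dimensions, arXiv:2608.29522.

\bibitem{Pe} G. Perelman, The entropy formula for the Ricci flow and its geometric applications, arXiv:math/0211159.

\bibitem{Wi} M. Winkler, Classical solutions to Cauchy problems for parabolic-elliptic systems of Keller--Segel type, Open Math. 21 (2023), 20220578.

\end{thebibliography}

\end{document}
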